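# The joint spectrum of Kurepa trees and Jech–Kunen trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pairs of sets of cardinals can be forced to be the numbers of branches of Kurepa trees and of arbitrary trees of height and size $\omega_1$. The only restrictions are inclusion and closure under suprema of at most $\omega_1$ elements. Under CH there are exactly two more: the second set has maximum $2^{\omega_1}$ and is closed under $\mu\mapsto\mu^\omega$. At most one inaccessible cardinal is needed.

## 1. Introduction

Unless stated otherwise, a *tree* has height and cardinality $\omega_1$. A *branch* is a chain meeting every level, and $[T]$ is the set of branches of $T$. A tree is *thin* if its levels are countable. Put

$$\mathrm{Sp}=\{|[T]|:T\text{ is a thin tree},\ |[T]|>\omega_1\},\qquad \mathrm{wSp}=\{|[T]|:T\text{ is a tree},\ |[T]|>\omega_1\}.$$

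There is a Kurepa tree iff $\mathrm{Sp}\neq\emptyset$. There is a Jech–Kunen tree iff $\mathrm{wSp}$ has an element below $2^{\omega_1}$.

**Previous results.** From one inaccessible cardinal, Shelah and Jin [11] obtained CH with $\mathrm{Sp}=\mathrm{wSp}=\{2^{\omega_1}\}$ and $2^{\omega_1}>\omega_2$. They also obtained CH with $\mathrm{Sp}=\{\omega_3\}$ and $\mathrm{wSp}=\{\omega_3,\omega_4\}$. In [12] they obtained CH with no Kurepa trees and with Jech–Kunen trees having $\omega_1$ different numbers of branches. In Mitchell's model [7], $\mathrm{wSp}=\emptyset$.

The strongest general result I know is due to Poór and Shelah [10], improving on Poór [9]. It characterizes the possible sets $\mathrm{Sp}$, but does not prescribe $\mathrm{wSp}$. They also prove that if $\omega_2\notin\mathrm{Sp}$, then $\omega_2$ is inaccessible in $L$.

**New results.** We characterize the pair $(\mathrm{Sp},\mathrm{wSp})$, both with and without CH. The necessary conditions are elementary.

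**Proposition 1.** *We have $\mathrm{Sp}\subseteq\mathrm{wSp}$, and both sets are closed under suprema of nonempty subsets of size at most $\omega_1$. Under CH, $\max\mathrm{wSp}=2^{\omega_1}$, and $\mu\in\mathrm{wSp}$ implies $\mu^\omega\in\mathrm{wSp}$.*

*Proof.* Given trees $T^\xi$ for $\xi<\omega_1$, graft $T^\xi$ above the $\xi$th node of a chain of type $\omega_1$. The result has $1+\sum_\xi|[T^\xi]|$ branches, and it is thin if all the $T^\xi$ are. Under CH, $2^{<\omega_1}$ has size $\omega_1$. So does the levelwise $\omega$th power of a tree $T$, which has $|[T]|^\omega$ branches. ∎

Throughout, the ground model $V$ satisfies the following hypothesis.

> $(*)$ CH holds, $\kappa\le\lambda=\lambda^{<\kappa}$, and $K\subseteq W$ are sets of cardinals in $[\kappa,\lambda]$, each closed under suprema of nonempty subsets of size $<\kappa$. Either $\kappa$ is inaccessible, or $\kappa=\omega_2=2^{\omega_1}$ and $\kappa\in K$.

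**Theorem A.** *Assume $(*)$, $\lambda\in W$, and $\mu^\omega\in W$ for all $\mu\in W$. Then a $\sigma$-closed $\kappa$-c.c. poset forces*
$$\mathrm{CH},\quad\kappa=\omega_2,\quad 2^{\omega_1}=\lambda,\quad \mathrm{Sp}=K,\quad\mathrm{wSp}=W.$$

A regular Hausdorff space is *splendid* if it is countably compact and locally countable, and its countable subsets have countable closures. Juhász, Nagy and Weiss [4] proved that $V=L$ implies the existence of arbitrarily large splendid spaces; see also [13, §13].

**Theorem B.** *Assume $(*)$ and that there is a splendid space of size at least $\lambda$, as there is in $L$. Then a proper $\kappa$-c.c. poset forces*
$$\kappa=\omega_2,\quad 2^\omega=2^{\omega_1}=\lambda,\quad \mathrm{Sp}=K,\quad\mathrm{wSp}=W.$$

Ground-model sets of size $<\kappa$ acquire size at most $\omega_1$, and $\sigma$-closed forcing adds no $\omega$-sequences. So Proposition 1 shows that the closure hypotheses in each theorem are necessary. The inaccessible is needed only to omit $\omega_2$ from $\mathrm{Sp}$, and in that case it is unavoidable by [10].

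The main theorem of [11] is the case $K=W=\{\lambda\}$, $\lambda>\kappa$, of Theorem A. Starting from $L$ with an inaccessible, we also obtain models of each of the following.

1. CH holds, $\mathrm{Sp}=\{\aleph_n:n\in A\}\cup\{\aleph_\omega\}$ and $\mathrm{wSp}=\{\aleph_n:n\in B\}\cup\{\aleph_\omega,\aleph_{\omega+1}\}$. Here $A\subseteq B\subseteq\omega\setminus2$ are any infinite ground-model sets.
2. CH holds, $2^{\omega_1}=\aleph_{\omega_1+2}$, there is a Kurepa tree, and every Kurepa or Jech–Kunen tree has exactly $\aleph_{\omega_1}$ branches.
3. There is a Kurepa tree but no Jech–Kunen tree, and the continuum is arbitrarily large.
4. There is a Kurepa tree, and *every* tree with more than $\omega_1$ branches has exactly $\aleph_\omega$ branches. This is impossible under CH.

Theorem A also characterizes, under CH, the possible sets of cardinalities above $\omega_1$ of compact Hausdorff spaces of weight $\omega_1$. Indeed, Kunen's correspondence shows that this set is $\mathrm{wSp}$. A closed subset of $[0,1]^{\omega_1}$ is the branch set of the tree of its restrictions. Conversely, the downward closed chains of a tree $T$ form a closed subset of $2^T$, and only $\omega_1$ of them are not branches.

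**Sources of the methods.** Copying a name for a branch to disjoint coordinates is an idea from [11] and from a lemma of Kunen [3, Lemma 1]. The thin factors in Section 3 are the usual Kurepa forcing [2]. Lemma 5 combines the finite-support idea of [10] with a Cantor scheme as in [12]. Section 4 uses Todorčević's method of side conditions, intervals as in Baumgartner's club forcing [1], and a variant of Mitchell's approximation argument [8]. Kurepa trees were added with finite conditions in [5] and [6]. The main new ingredients are the exact count in Lemma 2 and the side conditions of Section 4, under which every branch of every tree depends on only finitely many generic branches.

## 2. Counting branches

Stronger conditions are smaller. When we force with a tree, higher nodes are stronger. We use two standard facts.

**(F1)** Suppose $g\in\mathbb Q_0\times\mathbb Q_1$ forces that $\dot b$ is a branch of a ground-model tree and is not in the extension by $\mathbb Q_0$. Then for each $\gamma<\omega_1$, there are two extensions of $g$ with the same $\mathbb Q_0$-part that force into $\dot b$ distinct nodes of the same height $\ge\gamma$. (First decide the node of height $\gamma$. If there were no such pair below the resulting condition, the $\mathbb Q_0$-generic would compute $\dot b$.)

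**(F2)** (Silver; see [11, Lemma 4].) If a $\sigma$-closed poset adds a branch to a tree, then the tree contains a copy of $2^{<\omega_1}$. A tree containing such a copy has $2^{\omega_1}$ branches and is not thin.

Let $V[G]$ be a $\kappa$-c.c. extension that preserves $\omega_1$ and in which $\kappa=\omega_2$. We consider two cases. In the *finite case*, "small" means finite. In the *countable case*, "small" means countable, and we assume that $V[G]$ has no new $\omega$-sequences of ordinals and that $W$ is closed under $\omega$th powers.

A *frame* consists of:

- an intermediate model $V_0$, obtained from $V$ by a poset of size $<\kappa$;
- in $V$, a set $S\subseteq W$ of size $<\kappa$ and a disjoint union $D=\bigcup_{\mu\in S}D_\mu$ with $|D_\mu|=\mu$;
- a sequence of trees $\langle T_\mu:\mu\in S\rangle\in V_0$ and, in $V[G]$, branches $b_i\in[T_\mu]$ for $i\in D_\mu$.

For $i\in D_\mu$, call $\mu(i)=\mu$ the *sort* of $i$. We require:

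**(a)** Each node of $T_\mu$ lies on $b_i$ for $\mu$ many $i\in D_\mu$.

**(b)** For each small $a\subseteq D$, the family $\langle b_i:i\in a\rangle$ is $V_0$-generic for $\mathbb T_a=\prod_{i\in a}T_{\mu(i)}$.

Write $V_a=V_0[\langle b_i:i\in a\rangle]$. A *support* of a set $b$ is a small $a$ with $b\in V_a$. The trees denoted $U$ below always have underlying set $\omega_1$.

**Lemma 2.** *Suppose $U\in V_0$ has more than $\omega_1$ branches in $V[G]$ and each of them has a support. Then $|[U]|\in W$. If each has a finite support with all sorts in $K$, then $|[U]|\in K$.*

*Proof.* For small $a$, let $\rho(a)$ be the least cardinal such that $E(a)=\{i\in a:\mu(i)>\rho(a)\}$ is finite. Put
$$\|a\|=\max\big(\{\rho(a)^\omega\}\cup\{\mu(i):i\in E(a)\}\big).$$
If $a$ is finite, then $\rho(a)=0$. Otherwise $\rho(a)=\sup\{\mu(i):i\in a\setminus E(a)\}\in W$. Hence for $a\ne\emptyset$ we have $\prod_{i\in a}\mu(i)\le\|a\|\in W$.

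Call $a'$ *simpler* than $a$ if $(\rho(a'),|E(a')|)$ lexicographically precedes $(\rho(a),|E(a)|)$. For each branch $b$ choose a simplest support $a_b$. We first show that $|[U]|\ge\|a\|$ for $a=a_b$.

Take a $\mathbb T_a$-name $\dot b\in V_0$ for $b$, and a condition $g$ forcing that $\dot b$ is a branch of $U$ supported by no simpler subset of $a$. Call a sort-preserving injection $\sigma:a\to D$ *suitable* if $g(i)\in b_{\sigma(i)}$ for all $i$. Such a $\sigma$ lies in $V$. By (b), we can evaluate $\dot b$ at $\langle b_{\sigma(i)}:i\in a\rangle$ to get a branch $b^\sigma$. By the product lemma, a subset of $\omega_1$ that lies in both $V_c$ and $V_d$ lies in $V_{c\cap d}$. Therefore:

$(\dagger)$ If $\sigma,\tau$ are suitable and $\operatorname{ran}\sigma\cap\operatorname{ran}\tau=\sigma[a']$ with $a'$ simpler than $a$, then $b^\sigma\ne b^\tau$.

Let $i\in E(a)$. Then $a\setminus\{i\}$ is simpler than $a$. Varying only $\sigma(i)$ gives $\mu(i)$ distinct branches, by (a) and $(\dagger)$.

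Now suppose $\rho=\rho(a)>0$. There are a partition $a=\bigcup_{n<\omega}a_n$ and nondecreasing infinite cardinals $\rho_n$ with supremum $\rho$ such that
$$\rho(a_0\cup\dots\cup a_n)<\rho,\qquad \mu(i)\ge\rho_n\ \text{ for } i\in a_n.$$
To see this, consider two cases.

- If $\operatorname{cf}\rho=\omega$, let the $\rho_n$ increase strictly from $\rho_0=\kappa$ to $\rho$. Put $i$ into $a_n$ when $\rho_n\le\mu(i)<\rho_{n+1}$.
- If $\operatorname{cf}\rho>\omega$, let $\rho_0=\kappa$ and $\rho_n=\rho$ for $n>0$. Put all $i$ with $\mu(i)<\rho$ into $a_0$.

In both cases, distribute the remaining indices with at most one in each $a_n$.

For $n<\omega$, $i\in a_n$ and $v\in\prod_{k\le n}\rho_k$, choose pairwise distinct $j(i,v)\in D_{\mu(i)}$ with $g(i)\in b_{j(i,v)}$. This is possible by (a), since at most $\mu$ choices are made in sort $\mu$. For $z\in\prod_n\rho_n$, define $\sigma_z(i)=j(i,z{\restriction}(n+1))$ for $i\in a_n$. If $z,z'$ first differ at $n$, then the ranges of $\sigma_z$ and $\sigma_{z'}$ meet in $\sigma_z[\bigcup_{k<n}a_k]$. By $(\dagger)$ we get $\prod_n\rho_n=\rho^\omega$ distinct branches. This proves $|[U]|\ge\|a\|$.

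Let $\nu=\sup_b\|a_b\|$. Each $V_a$ is an extension of $V$ by a poset of size $<\kappa$. It therefore contains at most $\kappa$ subsets of $\omega_1$, and fewer than $\kappa$ if $\kappa$ was inaccessible. If $\nu=0$, all branches lie in $V_0$. Then we are in the second alternative of $(*)$, and $|[U]|=\kappa\in K$.

Otherwise $\nu\geq\kappa$. In $V$ there are fewer than $\kappa$ sequences of sorts of length at most $\omega$. So at most $\nu$ small sets $a$ satisfy $\|a\|\le\nu$, and hence $|[U]|=\nu$. Moreover, the set of all nonzero values $\|a\|\le\nu$ is a ground-model subset of $W$ of size $<\kappa$, and its supremum is $\nu$. Thus $\nu\in W$.

For the last assertion, run the same argument in the finite case with $S\cap K$ in place of $S$. ∎

For both constructions, fix pairwise disjoint sets $C_\mu$ of size $\mu$ for $\mu\in W$. Let $C=\bigcup_\mu C_\mu$, and write $\mu(i)=\mu$ for $i\in C_\mu$. Sorts in $W\setminus K$, and indices of those sorts, are called *wide*. All others are called *thin*.

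## 3. Proof of Theorem A

### 3.1. The forcing

For $\mu\in W$, a condition of $\mathbb P_\mu$ is a tuple $(\alpha,t,e,f)$ such that:

- $\alpha<\omega_1$, and $t\subseteq2^{\le\alpha}$ is nonempty, countable and closed under initial segments;
- every node of $t$ extends to a *top node*, that is, a member of $t\cap2^\alpha$;
- $e\subseteq2^{\le\alpha}\setminus t$ is a countable set of *forbidden* nodes;
- $f$ is a countable partial function from $C_\mu$ to the top nodes.

We put $q\le p$ if $\alpha_q\ge\alpha_p$, $t_q\supseteq t_p$, $e_q\supseteq e_p$, and $f_q(i)\supseteq f_p(i)$ for all $i\in\operatorname{dom}f_p$. If $\mu$ is thin, we also require $t_q\cap2^{\le\alpha_p}=t_p$.

Let $\mathbb P$ be the product of $\mathrm{Col}(\omega_1,{<}\kappa)$ with the countable-support product of the $\mathbb P_\mu$.

Consider a decreasing $\omega$-sequence in $\mathbb P_\mu$. If the heights stabilize, unions give a lower bound. Otherwise let $\alpha$ be the supremum of the heights, and take the unions of the $t_n$, of the $e_n$, and of the values $f_n(i)$. To get a lower bound, add as top level **any** countable subset of $2^\alpha$ such that:

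- all proper initial segments of its members lie in $\bigcup_nt_n$;
- it contains each limit $\bigcup_nf_n(i)$;
- it has a member above each node of $\bigcup_nt_n$.

Such sets exist, so $\mathbb P$ is $\sigma$-closed.

Two conditions of $\mathbb P_\mu$ with the same $(\alpha,t,e)$ are compatible if their functions agree on their common domain. Since CH holds and $\nu^\omega<\kappa$ for all $\nu<\kappa$, the usual $\Delta$-system argument shows that $\mathbb P$ is $\kappa$-c.c. Also $|\mathbb P|=\lambda$. So $\mathbb P$ forces CH, $\kappa=\omega_2$ and $2^{\omega_1}\le\lambda$.

Let $G$ be generic. Let $T_\mu$ be the union of the trees of sort $\mu$ in $G$, and let $b_i$ be the branch determined by the values $f(i)$. In this section we identify branches of $T_\mu$ with their unions. If $\mu\in K$, then $T_\mu$ is thin. By density, the $b_i$ for $i\in C_\mu$ are distinct branches.

Given a node of $T_\mu$ and an uncountable ground-model set $E\subseteq C_\mu$, density gives $i\in E$ such that $b_i$ passes through that node. Partitioning $C_\mu$ into $\mu$ such sets shows that each node lies on $\mu$ many $b_i$.

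**Lemma 3.** $[T_\mu]=\{b_i:i\in C_\mu\}$.

*Proof.* Suppose $p_0$ forces that $\dot b$ is another branch. Choose decreasing conditions $p_n$ with $\mu$th parts $(\alpha_n,t_n,e_n,f_n)$ and strictly increasing $\alpha_n$, such that:

- $p_{n+1}$ decides $\dot b{\restriction}\alpha_n$;
- $p_{n+1}$ forces $\dot b{\restriction}\alpha_{n+1}\ne f_{n+1}(i)$ for all $i\in\operatorname{dom}f_n$;
- each node of $t_n$ lies below a value of $f_{n+1}$.

Let $x$ be the union of the decided segments of $\dot b$. It differs from every limit $\bigcup_nf_n(i)$. Take a lower bound whose top level in sort $\mu$ consists of these limits, and forbid $x$. This condition forces that $\dot b$ is not a branch, a contradiction. ∎

Thus $K\subseteq\mathrm{Sp}$, $W\subseteq\mathrm{wSp}$ and $2^{\omega_1}=\lambda$.

### 3.2. Supports

Let $U\in V[G]$ be a tree. By the chain condition there are $\eta<\kappa$ and sets $S\subseteq W$ and $I\subseteq\bigcup_{\mu\in S}C_\mu$ of size $<\kappa$ such that $U$ has a $\mathbb P^0$-name $\dot U$. Here $\mathbb P^0$ consists of the conditions that use only $\mathrm{Col}(\omega_1,{<}\eta)$, sorts in $S$, and indices in $I$. This poset is $\sigma$-closed and has size $<\kappa$.

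Put $D_\mu=C_\mu\setminus I$ for $\mu\in S$, and $D=\bigcup_{\mu\in S} D_\mu$. Let $\dot{\mathbb T}$ be the $\mathbb P^0$-name for the countable-support product of the trees $T_{\mu(i)}$, $i\in D$.

Consider the poset obtained from $\mathbb P^0$ by also allowing indices in $D$. Separating off those indices embeds it into $\mathbb P^0*\dot{\mathbb T}$. The image is dense: given $(s,\dot g)$, extend $s$ so that it decides $\dot g$ and contains all its values, and then extend the values to top nodes.

Hence $V[G]=V_0[H][G']$, where $V_0=V[G\cap\mathbb P^0]$ and $H$ is the $\mathbb T$-generic given by $\langle b_i:i\in D\rangle$. The filter $G'$ is generic for the remaining factors. Their product is still $\sigma$-closed in $V_0[H]$, because no $\omega$-sequences have been added. We thus have a frame in the countable case.

**Lemma 4.** *Either $U$ contains a copy of $2^{<\omega_1}$ in $V[G]$, or every branch of $U$ has a countable support.*

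*Proof.* By (F2), we may assume that all branches lie in $V_0[H]$. Suppose $g_*\in H$ forces over $V_0$ that $\dot b$ is a branch with no countable support.

Let $\Sigma$ consist of the sort-preserving injections $\sigma:a\to D$ such that $a\subseteq D$ is countable, $\operatorname{dom}g_*\subseteq a$, and $g_*(i)\in b_{\sigma(i)}$ for $i\in\operatorname{dom}g_*$. It is nonempty and closed under countable increasing unions.

Say that $g\le g_*$ *follows* $\sigma$ if $\operatorname{dom}g\subseteq\operatorname{dom}\sigma$ and $g(i)\in b_{\sigma(i)}$ for all $i\in\operatorname{dom}g$. Let $B(\sigma)$ be the set of nodes forced into $\dot b$ by conditions following $\sigma$. Any two such conditions are compatible, so $B(\sigma)$ is a chain. It grows with $\sigma$.

Fix $\sigma\in\Sigma$ with domain $a$, and fix $\gamma<\omega_1$. Consider pairs $g_0,g_1\le g_*$ with $g_0{\restriction}a=g_1{\restriction}a$ that force into $\dot b$ distinct nodes $u_0,u_1$ of the same height $\ge\gamma$. By (F1), their common restrictions are dense below $g_*$ in $\mathbb T_a$. By (b), one of these restrictions follows $\sigma$. For that pair, (a) gives extensions $\sigma_0,\sigma_1\in\Sigma$ of $\sigma$ such that $g_\varepsilon$ follows $\sigma_\varepsilon$. Thus $u_\varepsilon\in B(\sigma_\varepsilon)$ for $\varepsilon<2$.

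Now recursively choose increasing $\sigma_w\in\Sigma$ and nodes $u_w\in B(\sigma_w)$ for $w\in2^{<\omega_1}$. At successors, split as above, with $\gamma$ larger than the height of $u_w$. At limits, take the union and extend it once to obtain a node higher than all the earlier ones along $w$. The nodes $u_w$ form a copy of $2^{<\omega_1}$. ∎

**Lemma 5.** *If $U$ is thin, every branch has a finite support consisting of thin indices.*

*Proof.* By Lemma 4 and (F2), a counterexample has a countable support $a$. Work in $V$. Take $(s_0,g_\emptyset)\in\mathbb P^0*\dot{\mathbb T}_a$ forcing that $\dot U$ is thin and that $\dot b$ is a branch supported by no finite set of thin indices in $a$. We may assume that $g_\emptyset\in V$ assigns a top node of $s_0$ to each index in $a$. Fix an injection $i\mapsto k(i)$ from the thin indices in $a$ into $\omega$.

We construct conditions $(s_n,g_w)$ for $w\in2^n$, decreasing along $2^{<\omega}$. The values of $g_w$ will be top nodes of $s_n$, and the heights will increase strictly in each sort occurring in $a$. For $w\in2^n$ we require:

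1. $(s_{n+1},g_{w0})$ and $(s_{n+1},g_{w1})$ force into $\dot b$ distinct nodes $u_{w0},u_{w1}$ of the same height $\gamma_w$.
2. If $i$ is thin and $k(i)\le n$, then $g_w(i)$ depends only on $n$ and $w{\restriction}k(i)$.
3. If $i$ is wide, then $g_{w0}(i)\ne g_{w1}(i)$.

For the step from $n$ to $n+1$, work temporarily in a $\mathbb P^0$-extension below $s_n$. Let $F$ be the finite set of thin $i$ with $k(i)\le n$. Start with $g_{w0}=g_{w1}=g_w$, and treat the $w\in2^n$ in turn. Use (F1) to extend the current common value of $g_{w0},g_{w1}$ to two conditions that agree on $F$ and force distinct nodes of one height into $\dot b$. For each $i\in F$, copy the new value at $i$ to every $g_v$ with $v\in2^{n+1}$ and $v{\restriction}k(i)=w{\restriction}k(i)$. These conditions had the same old value at $i$, so this only strengthens them.

Back in $V$, choose an extension of $s_n$ that forces these facts and contains all the values. Extend the values to top nodes, extending equal values alike. Finally, in each sort occurring in $a$, add a level at which all top nodes split. In $g_{w\varepsilon}$, append $0$ to the thin values and $\varepsilon$ to the wide values. This completes the step.

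For $z\in2^\omega$ put $g_z(i)=\bigcup_ng_{z\restriction n}(i)$. By (2), each thin $i$ has only finitely many values $g_z(i)$. So the $s_n$ have a lower bound whose top levels contain all these thin values. Fix a countable $\delta$ above all the $\gamma_w$. Extend the lower bound to a condition $s$ deciding the countable tree $\dot U{\restriction}(\delta+1)$.

For wide $i$, the sequences $g_z(i)$ are pairwise distinct by (3), and they have the same length. So for all but countably many $z$, there is no wide $i\in a$ for which a forbidden node of $s$ extends $g_z(i)$. For such a $z$, add each wide value $g_z(i)$ to the tree of its sort in $s$, continuing it by zeros up to the top level. This gives $s_z\le s$, and $(s_z,g_z)$ lies below every $(s_n,g_{z\restriction n})$.

Hence the decided tree has a node of height $\delta$ above all the $u_{z\restriction n}$, $n\geq 1$. By (1), different $z$ give different nodes. So its level $\delta$ is uncountable, a contradiction. ∎

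Suppose $|[U]|>\omega_1$. By Lemmas 2 and 4, either $|[U]|=\lambda\in W$ or Lemma 2 applies and gives $|[U]|\in W$. If $U$ is thin, Lemmas 2 and 5 give $|[U]|\in K$. **This proves Theorem A.**

## 4. Proof of Theorem B

### 4.1. Side conditions

In a splendid space, countable closed sets are compact. Countable compact Hausdorff spaces are zero-dimensional and second countable. It follows that every countable set lies in a countable compact open set. Starting with $\lambda$ points and closing off in $\omega_1$ steps, we obtain an open subspace $X$ of size $\lambda^\omega=\lambda$ with the same property.

Let $\mathcal B$ be the family of compact open subsets of $X$. Each $c\in\mathcal B$ is countable and has only countably many clopen subsets.

Assume $C\subseteq X$. For $\omega_1\le\nu<\kappa$, fix sets $Y_\nu\subseteq X$ of size $|\nu|$ and pairwise distinct points $o_\nu\in X$. These will be used to collapse $\nu$.

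By CH, fix for each $c\in\mathcal B$ an enumeration of $\mathcal P(c)$ indexed by $\omega_1$. Let $\mathfrak A$ be a large $(H(\Omega),\in)$ with constants for $\mathcal B$ and for this system of enumerations. For $\beta<\omega_1$, call a countable open set $A\subseteq X$ *$\beta$-simple* if
$$A\cap c\in N\quad\text{whenever } N\prec\mathfrak A\text{ is countable},\ \beta\in N,\ c\in\mathcal B\cap N.$$

Such an $N$ contains every clopen subset of $c$. This has two consequences.

- If $A$ is $\beta$-simple and $Z$ is clopen, then $A\cap Z$ is $\beta$-simple.
- Every countable open $A$ is $\beta$-simple for all sufficiently large $\beta$. Indeed, take $c_*\in\mathcal B$ containing $A$. Let $\beta$ bound the index of $A\cap d$ in the enumeration of $\mathcal P(d)$, for all clopen $d\subseteq c_*$. Given $c$, use $d=c\cap c_*$.

A *node* is a tuple $x=(\xi,\alpha,\rho,k)$ with $\xi\le\lambda$, $\alpha\le\rho<\omega_1$ and $k<\omega$, where $\rho=\alpha$ unless $\xi\in W\setminus K$. It has *sort* $\xi$, height $\operatorname{ht}x=\alpha$ and rank $\operatorname{rk}x=\rho$. It is *even* or *odd* according to $k$.

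A *marker* is a tuple $m=(\delta_m,\beta_m,A_m,R_m)$. Here $\delta_m\le\beta_m<\omega_1$, the set $A_m$ is $\beta_m$-simple, and $R_m$ is a finite set of nodes of height $\delta_m$.

A set of markers is *coherent* if the following hold for all its members $m,n$ with $\delta_m\le\delta_n$, where $J=A_m\cap A_n$:

**(C1)** If $\delta_m<\delta_n$, then $\beta_m<\delta_n$ and $\overline J\subseteq A_n$.

**(C2)** $\overline J\cap A_m\subseteq A_n$.

**(C3)** If $o_\nu\in J$, then $A_m\cap Y_\nu\subseteq A_n$.

Coherence is a pairwise condition, and it does not involve the sets $R_m$.

For clopen $Z$, let $m^Z$ be $m$ with $A_m$ replaced by $A_m\cap Z$. Say that $Z$ *respects* $m$ if $o_\nu\in A_m\cap Z$ implies $A_m\cap Y_\nu\subseteq Z$. Inspection of (C1)–(C3) gives:

**(O)** If $m,n$ are coherent, so are $m^Z,n^Z$. If $Z$ respects $m$ and $A_n\subseteq Z$, then $m,n$ are coherent iff $m^Z,n$ are.

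For the second assertion, note that the two pairs have the same $J$, and $\overline J\subseteq Z$.

### 4.2. The forcing

A *forest* is a finite partially ordered set $t$ of nodes in which the predecessors of each node form a chain. We require that whenever $y<_tx$, the two nodes have the same sort and
$$\operatorname{ht}y<\operatorname{ht}x,\qquad\operatorname{rk}y\le\operatorname{rk}x,\qquad\text{and }\operatorname{rk}y<\operatorname{ht}x\text{ if }x\text{ is even}.$$
Write $x[\delta]$ for the node $y\le_tx$ of height $\delta$, if there is one.

A condition of $\mathbb P$ is a triple $p=(t,f,M)$. Here $t$ is a forest, $f$ is a finite sort-preserving partial map from $C$ to $t$, and $M$ is a finite coherent set of markers. Each $m\in M$ makes two promises about the indices $i\in A_m\cap\operatorname{dom}f$:

**(P1)** If $\operatorname{ht}f(i)<\delta_m$, then $\operatorname{rk}f(i)<\delta_m$.

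**(P2)** If $\operatorname{ht}f(i)\ge\delta_m$, then $f(i)[\delta_m]$ exists, is even, and is not in $R_m$. These nodes are distinct for distinct such $i$.

We put $q\le p$ if $t_p\subseteq t_q$, ${<_p}\subseteq{<_q}$, $M_p\subseteq M_q$, and $f_p(i)\le_qf_q(i)$ for all $i\in\operatorname{dom}f_p$. Here $<_p$ denotes the order of $t_p$. Note that incomparable nodes may become comparable in an extension.

A node is *fresh* if it is not in $t$ or in any $R_m$. Any node outside $t$ can be added as an isolated element of the forest. We also use the following extensions.

**(E1)** If $\alpha<\operatorname{ht}x$ and $x[\alpha]$ is undefined, insert a fresh odd node of height $\alpha$ immediately below the least $x'\le_tx$ of height $>\alpha$. Its rank is the maximum of $\alpha$ and the ranks of its predecessors.

**(E2)** Given $i\in C$, put a chain of fresh nodes above $f(i)$, or start a new chain if $f(i)$ is undefined. First use even nodes at the heights $\delta_m$ not yet reached for which $i\in A_m$. End with an odd node of any sufficiently large height, and make it the new $f(i)$. All these nodes have rank equal to their height. By (P1), the result is a forest.

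**(E3)** If $i\notin\operatorname{dom}f\cup\bigcup_{m\in M}A_m$, assign to $i$ any node of $t$ of sort $\mu(i)$.

Call $p$ *tall* if $\operatorname{ht}f(i)\ge\delta_m$ whenever $m\in M$ and $i\in A_m\cap\operatorname{dom}f$. Tall conditions are dense, by (E2). In a tall condition we may raise $f(i)$ to any node above it in the forest, since this does not change the nodes in (P2).

A generic filter $G$ orders the nodes of sort $\xi$ as a tree $T_\xi$. By (E1), its level $\alpha$ consists of the nodes of height $\alpha$. So $T_\xi$ is thin unless $\xi$ is wide. By (E2), the values $f(i)$ determine distinct branches $b_i\in[T_{\mu(i)}]$. By (E3), and the partition argument of Section 3.1, each node of $T_\mu$ lies on $b_i$ for $\mu$ many $i$.

### 4.3. Restriction and amalgamation

We use two kinds of elementary submodels of a sufficiently large $H(\Theta)$. Both contain all the objects fixed above, including $\mathfrak A$ and $\mathbb P$.

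**Models $Q$.** These satisfy $|Q|<\kappa$, $Q^\omega\subseteq Q$ and $Q\cap\kappa\in\kappa$. Since $\nu^\omega<\kappa$ for $\nu<\kappa$, every element of $H(\Theta)$ belongs to such a model.

The set $Q\cap X$ is the union of $\mathcal B\cap Q$, so it is open. It is also closed. Indeed, for $c\in\mathcal B$ the set $c\cap Q$ belongs to $Q$, so it lies in some $c'\in\mathcal B\cap Q$, and thus equals $c\cap c'$. If $o_\nu\in Q$, then $Y_\nu\subseteq Q$, so $Q\cap X$ respects every marker. A node belongs to $Q$ iff its sort does.

**Countable models $N$.** Write $\delta=N\cap\omega_1$. The set $N\cap X$ is open, and each of its compact subsets lies in a member of $\mathcal B\cap N$. Fix a marker
$$m_N=(\delta,\beta,N\cap X,\emptyset).$$
If $p\in\mathbb P\cap N$, adding $m_N$ to $M_p$ gives a condition $p^N\le p$. A node belongs to $N$ iff its sort is in $N$ and its rank is below $\delta$.

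Suppose $m_N\in M_q$. An *entry node* of $q$ is an even node of $t_q$ of height $\delta$ whose sort is in $N$. It is not in $N$, but all its predecessors are. If $i\in N\cap\operatorname{dom}f_q$ and $f_q(i)\notin N$, then (P1) and (P2) show that $f_q(i)[\delta]$ is an entry node. We say that it is *occupied by $i$*. Different indices occupy different nodes.

Call $m\in M_q$ *low* if $\delta_m<\delta$, and *high* otherwise. By (C1), some $c\in\mathcal B\cap N$ contains $A_m\cap N$ for all low $m$. For every such $c$ and every low $m$, simplicity and (C3) give
$$A_m\cap N=A_m\cap c\in N,\qquad c\text{ respects }m.\tag{1}$$

**Restriction.** Let $q=(t,f,M)$. Let $Z$ be either a model $Q$, or a countable model $N$ with $m_N\in M$. Define $q{\restriction}Z$ as follows.

- Its forest is $t\cap Z$, which is downward closed in $t$.
- To $i\in Z\cap\operatorname{dom}f$ it assigns the greatest node of $Z$ that is $\le_tf(i)$, if there is one.
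- Its markers are, for those $m\in M$ with $\delta_m\in Z$,
$$m{\restriction}Z=\Big(\delta_m,\ \beta_m,\ A_m\cap Z,\ Z\cap\big(R_m\cup\{f(i)[\delta_m]:i\in A_m\setminus Z\}\big)\Big).$$

Undefined terms are omitted. The last coordinate records the nodes used by the indices that have been forgotten.

Then $q{\restriction}Z\in\mathbb P\cap Z$. Membership in $Z$ follows from $\omega$-closure or from (1), and coherence follows from (O). For the promises, let $i\in A_m\cap Z\cap\operatorname{dom}f$. Either $f(i)$ is unchanged, or $Z=N$ and $f(i)[\delta_m]$ lies below an entry node and so survives. By (P2) for $q$, the node $f(i)[\delta_m]$, if it exists, is not in the enlarged last coordinate.

It is also immediate that
$$q\le r\in\mathbb P\cap Z\quad\Longrightarrow\quad q{\restriction}Z\le r.\tag{2}$$

**Lemma 6.** *Let $s\in\mathbb P\cap Q$ extend $p{\restriction}Q$. Then*
$$p\wedge s=\big(t_p\cup t_s,\ f_s\cup f_p{\restriction}(C\setminus Q),\ M_p\cup M_s\big)$$
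*is a common extension of $p$ and $s$, and $(p\wedge s){\restriction}Q=s$. It is tall if $p$ and $s$ are. Moreover, $p$ forces $p{\restriction}Q\in\dot G$.*

*Proof.* The forest is $t_s$ on sorts in $Q$ and $t_p$ on the other sorts. The markers are coherent by (O). Markers of $s$ concern only indices in $Q$, so their promises hold.

Let $m\in M_p$. Its promises hold on $A_m\cap Q$ because $m{\restriction}Q\in M_s$. They hold on $A_m\setminus Q$ because those values are unchanged. The last coordinate of $m{\restriction}Q$ ensures that these two groups of indices use different nodes of height $\delta_m$. The assertions about restriction and tallness follow from the definitions.

Finally, let $q\le p$, and add the markers of $p{\restriction}Q$ to $q$. Coherence follows from (O). The promises of $m{\restriction}Q$ follow from those of $m$ in $q$. The result extends both $q$ and $p{\restriction}Q$. ∎

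By Lemma 6 and (2), $\mathbb P\cap Q$ is a complete subposet of $\mathbb P$.

Also, **$\mathbb P$ is $\kappa$-c.c.** Let $\mathcal A$ be a maximal antichain, choose $Q$ with $\mathcal A\in Q$, and let $p\in\mathcal A$. By elementarity, some $s\in\mathbb P\cap Q$ extends both $p{\restriction}Q$ and a member $p'$ of $\mathcal A\cap Q$. Then $p$ and $p'$ are compatible, so they are equal. Hence $\mathcal A\subseteq Q$.

Now suppose $m_N\in M_q$. Call $r\in\mathbb P\cap N$ *ready for $q$* if $r\le q{\restriction}N$, $r$ is tall, and $N\cap\operatorname{dom}f_q\subseteq\operatorname{dom}f_r$. Every condition in $N$ below $q{\restriction}N$ has a ready extension.

For such an $r$, assign a *base* to each minimal node $x$ of $t_q\setminus N$:

- If $x$ is occupied by $i$, its base is $f_r(i)$.
- Otherwise its base is its greatest predecessor in $t_q$. If it has no predecessor, it has no base.

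These are the *default* bases. For an unoccupied entry node $x$, we also allow as base any node of $t_r$ of the same sort that is $\ge_r$ all the $q$-predecessors of $x$.

Define $q\oplus r=(t,f,M_q\cup M_r)$ as follows. The forest $t$ is $t_q\cup t_r$, with the order generated by $<_q$, $<_r$, and placing each minimal node of $t_q\setminus N$ above its base. For $i\in\operatorname{dom}f_q\cup\operatorname{dom}f_r$, let $f(i)$ be the larger of the available values $f_q(i)$ and $f_r(i)$.

**Lemma 7.** *For any allowed choice of bases, $q\oplus r$ is a condition extending $q$ and $r$.*

*Proof. The forest.* Nodes of $t_r$ gain no predecessors. Let $w\in t_q\setminus N$, and let $x\le_qw$ be minimal outside $N$. The predecessors of $w$ are its old predecessors outside $N$, together with the nodes $\le_r$ the base of $x$. They form a chain.

If $x$ is an entry node, the new predecessors have rank $<\delta\le\operatorname{ht}w$. Otherwise their heights and ranks are bounded by those of an old predecessor of $w$. In both cases the required inequalities hold.

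If $i$ is in both domains, then $f_q(i)\le_rf_r(i)$ when $f_q(i)\in N$, and $f_r(i)<_tf_q(i)$ otherwise. So $f$ is well defined.

*Coherence.* Let $l\in M_r$ and $m\in M_q$. Choose $c$ as in (1) with $A_l\subseteq c$. If $m$ is low, apply (O), using $m{\restriction}N\in M_r$.

If $m$ is high, then $\beta_l<\delta\le\delta_m$. By (C2) for $m_N$ and $m$,
$$\overline{A_l\cap A_m}\subseteq c\cap\overline{N\cap A_m}\subseteq A_m.$$
If $o_\nu\in A_l\cap A_m$, then (C3) gives $A_l\cap Y_\nu\subseteq N\cap Y_\nu\subseteq A_m$.

*Promises.* A marker $l\in M_r$ concerns only indices in $N$. Those in $\operatorname{dom}f$ lie in $\operatorname{dom}f_r$, and tallness gives $f(i)[\delta_l]=f_r(i)[\delta_l]$. So its promises persist.

Let $m\in M_q$ be low. Its promises on $A_m\cap N$ follow from those of $m{\restriction}N\in M_r$. The values on $A_m\setminus N$ are as in $q$. The last coordinate of $m{\restriction}N$ keeps the two groups apart at height $\delta_m$.

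Let $m\in M_q$ be high. If $f(i)\in N$, its rank is below $\delta_m$, so (P1) holds. All other values are as in $q$. ∎

It follows that **$\mathbb P$ is proper**. Indeed, let $q\le p^N$ and let $E\in N$ be dense and open. Some $r\in E\cap N$ is ready for $q$, and hence is compatible with $q$.

Fix $\nu\in[\omega_1,\kappa)$, and consider the markers $m$ occurring in $G$ with $o_\nu\in A_m$. By (C3), the countable set $A_m\cap Y_\nu$ depends only on $\delta_m$. These sets cover $Y_\nu$, by density using the conditions $p^N$. So $|\nu|=\omega_1$ in $V[G]$, and $\kappa=\omega_2$.

For each of the $\lambda$ thin sorts, the order between levels $0$ and $1$ codes a real. These reals are distinct by density. Since $|\mathbb P|=\lambda=\lambda^{<\kappa}$ and $\mathbb P$ is $\kappa$-c.c., we get $2^\omega=2^{\omega_1}=\lambda$.

### 4.4. The branches

**Lemma 8.** *For $\mu\in W$, $[T_\mu]=\{b_i:i\in C_\mu\}$.*

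*Proof.* Suppose $p$ forces that $\dot b$ is another branch. Take $N$ containing $p,\dot b,\mu$. Take $q\le p^N$ forcing a node $x\in t_q$ of height $\delta$ into $\dot b$.

By elementarity there are $r$ ready for $q$ and $y\in t_r$ such that $y$ is higher than all nodes of $t_q\cap N$, and $r$ forces
$$y\in\dot b\setminus\bigcup\{b_i:i\in N\cap\operatorname{dom}f_q\}.$$
Then $y$ is not $\le_r$ any default base, so $y$ is not below $x$ in $q\oplus r$. Using (E1) if necessary, we get an extension in which $x$ has a predecessor of height $\operatorname{ht}y$ different from $y$. This is a contradiction. ∎

Thus $K\subseteq\mathrm{Sp}$ and $W\subseteq\mathrm{wSp}$.

Now let $\dot U$ be a nice name for a tree order on $\omega_1$, and choose $Q$ with $\dot U\in Q$. By the chain condition, $\dot U$ is a $\mathbb P\cap Q$-name. Put
$$V_0=V[G\cap Q],\qquad S=W\cap Q,\qquad D_\mu=C_\mu\setminus Q\quad(\mu\in S).$$

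These data form a frame in the finite case. We have already checked (a). For (b), let $a\subseteq D$ be finite, and let $\dot E$ be a $\mathbb P\cap Q$-name for a dense subset of $\mathbb T_a$. Take any tall $p$ with $a\subseteq\operatorname{dom}f_p$. Choose $s\le p{\restriction}Q$ in $Q$, and nodes $y_i\ge_sf_p(i)$, such that $s$ forces $\langle y_i:i\in a\rangle\in\dot E$. We may take $s$ tall. In $p\wedge s$, raise $f(i)$ to $y_i$ for each $i\in a$. The resulting condition forces that $\langle b_i:i\in a\rangle$ meets $\dot E$.

**Lemma 9.** *Every branch of $U$ has a finite support.*

*Proof.* Suppose $p$ forces that $\dot b$ is a branch with no finite support.

*Claim.* Let $r\le p$ and $F\subseteq D\cap\operatorname{dom}f_r$. There are tall $r_0,r_1\le r$ with
$$r_0{\restriction}Q=r_1{\restriction}Q,\qquad f_{r_0}{\restriction}F=f_{r_1}{\restriction}F,$$
that force into $\dot b$ distinct nodes $u_0,u_1$ of the same height $\alpha$.

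To prove this, take a generic $G$ containing $r$, and let $b=\dot b^G$. Let $B$ be the set of nodes forced into $\dot b$ by some tall $r'\le r$ such that $r'{\restriction}Q\in G$ and $f_{r'}(i)\in b_i$ for all $i\in F$. Then $B\in V_F$, and $b\subseteq B$ by Lemma 6. Since $b\notin V_F$, there is $u_0\in B\setminus b$. Let $r_0'$ witness $u_0\in B$.

Let $\alpha$ be the height of $u_0$, and let $u_1$ be the node of $b$ at that height. Choose a tall $r_1'\in G$ below $r$ that forces $u_1\in\dot b$. Choose a tall $s\in G\cap Q$ below both restrictions $r_\varepsilon'{\restriction}Q$, such that $s$ forces both nodes to have height $\alpha$, and $f_{r_0'}(i)$ and $f_{r_1'}(i)$ are comparable in $t_s$ for each $i\in F$. In each $r_\varepsilon'\wedge s$, raise the value at each $i\in F$ to the larger of these two. By tallness, both restrictions to $Q$ remain $s$. This proves the claim.

Take a countable $N$ containing $p,\dot b,\dot U,Q$. Take $q\le p^N$ deciding that $u$ is the node of $\dot b$ of height $\delta$. Let $F=D\cap N\cap\operatorname{dom}f_q$. Apply the claim inside $N$ to a condition ready for $q$. We obtain $r_0,r_1$ ready for $q$, with $\alpha<\delta$. Put $q_\varepsilon=q\oplus r_\varepsilon$, using the default bases.

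If an index occupies an entry node whose sort is in $Q$, then that index lies in $Q\cup F$. So the two amalgams use the same bases on all sorts in $Q$. It follows that $q_0{\restriction}Q$ and $q_1{\restriction}Q$ have the same forest, the same function, and the same markers apart from their last coordinates. Taking the union of their marker sets gives a common extension in $\mathbb P\cap Q$.

But $q_\varepsilon$ forces that $u_\varepsilon$ is the predecessor of $u$ of height $\alpha$. This statement concerns only the $\mathbb P\cap Q$-name $\dot U$. By Lemma 6, $q_\varepsilon{\restriction}Q$ already forces it. Since $u_0\ne u_1$, we have a contradiction. ∎

**Lemma 10.** *If $U$ is thin, every branch has a finite support consisting of thin indices.*

*Proof.* Let $a$ be an inclusion-minimal finite support of a branch, and suppose $i\in a$ has wide sort $\mu$. Over $V_{a\setminus\{i\}}$, some node $x_*\in T_\mu$ forces a $T_\mu$-name $\tau$ to be a new branch of $U$. For $y\ge x_*$, let $h(y)$ be the set of nodes that $y$ forces into $\tau$. Then:

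(i) Each $h(y)$ is a chain in $U$, and $y\le z$ implies $h(y)\subseteq h(z)$.

(ii) For each $y\geq x_*$ and each level of $U$, there is $z\ge y$ such that $h(z)$ meets that level.

(iii) Any $y_0,y_1\ge x_*$ have extensions whose $h$-values contain distinct nodes of the same height.

For (iii), take two extensions of $y_0$ that decide some level of $\tau$ differently, and extend $y_1$ to decide that level.

We show that no such $h$ exists. Let $p$ force that $\dot U$ is thin and that $\dot h$ satisfies (i)–(iii), with $x_*\in t_p$. Take a countable $N$ containing $p,\dot h,\dot U$.

Say that $q\le p^N$ *reserves* $x$ if $x>_qx_*$ is an entry node and $M_q$ contains $m_N$ with its last coordinate replaced by $\{x\}$. By (P2), a reserved node is unoccupied.

Since $\mu$ is wide, every $q\le p^N$ has an extension reserving a node of any prescribed countable rank $\ge\delta$: put a fresh even node of height $\delta$ and that rank immediately above $x_*$, and add the marker. So a generic filter containing $p^N$ reserves uncountably many nodes.

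Level $\delta$ of $U$ is countable. By (ii), there is therefore $q\le p^N$ reserving two distinct nodes $x_0,x_1$ and forcing:

> There are $z_0\ge x_0$ and $z_1\ge x_1$ such that $\dot h(z_0)$ and $\dot h(z_1)$ share a node of height $\delta$.

Let $y_\varepsilon\in N$ be the greatest $q$-predecessor of $x_\varepsilon$. By (2), (iii) and elementarity, there are $r$ ready for $q$, nodes $y_\varepsilon'\ge_ry_\varepsilon$, and $\alpha<\delta$, such that $r$ forces $\dot h(y_0')$ and $\dot h(y_1')$ to contain distinct nodes of height $\alpha$.

Form $q\oplus r$ with $y_\varepsilon'$ as the base of $x_\varepsilon$. By (i), this condition forces the shared node of height $\delta$ to have two predecessors of height $\alpha$, a contradiction. ∎

Lemmas 2 and 9 give $\mathrm{wSp}\subseteq W$, and Lemmas 2 and 10 give $\mathrm{Sp}\subseteq K$. **This proves Theorem B.**
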